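\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,slashed}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\LQ}{\Lambda_{\rm QCD}}
\newcommand{\nb}{\bar n}
\newcommand{\cO}{{\cal O}}
\newcommand{\cA}{{\cal A}}

\begin{document}

\title{QCD FACTORIZATION FOR CHARMLESS\\ MULTI-BODY DECAYS OF $b$ HADRONS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the QCD factorization formula for charmless two-body $B$ decays to final states with any number of energetic, well separated light hadrons. The derivation holds to all orders in $\alpha_s$, includes the convergence of the convolution integrals, and leaves corrections of order $\LQ/m_b$. It applies to $B$ mesons and to the $\Lambda_b$, provided that no energetic meson has a $C$-even flavour-singlet component. Special cases are the formulae proposed, without an all-order proof, for the centre of the $B\to\pi\pi\pi$ Dalitz plot and for $B\to\pi\pi\ell\nu$ at large dipion mass. For $\Lambda_b$ decays with an energetic baryon there is no hard-spectator term. We give the lowest-order form-factor kernels for three-body decays in closed form. For the $\Lambda_b$ they determine the complete leading amplitude.
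\end{abstract}

\section{Introduction}

Much of the experimental information on CP violation in charmless decays of $b$ hadrons comes from final states with three or more particles. The theory of their amplitudes is far less developed than for two-body decays, where Beneke, Buchalla, Neubert and Sachrajda obtained a factorization formula in the heavy-quark limit \cite{BBNS}. Our starting point is the account of that formula in the lectures \cite{lect}. It expresses a decay amplitude through form factors, light-cone distribution amplitudes and perturbative kernels.

The two-body formula has since been derived to all orders in soft-collinear effective theory (SCET) \cite{BPS,twobody}, and its form-factor kernels have been computed at two loops \cite{NNLO}. It extends to the case where the emitted meson is replaced by a pair of small invariant mass \cite{HVV}, and soft pions can be included in heavy-to-light transitions \cite{GP}. None of these extensions introduces a new direction of energetic particles.

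With additional directions the problem has remained open. Following qualitative suggestions by Beneke and by Stewart, Kr\"ankl, Mannel and Virto proposed a formula for the centre of the $B\to\pi\pi\pi$ Dalitz plot and evaluated its form-factor term at lowest order \cite{KMV}. B\"oer, Feldmann and van Dyk proposed the analogous formula for $B\to\pi\pi\ell\nu$ at large dipion mass. They verified it at the first non-trivial order and left a general proof for future work \cite{BFD}. The difficulty is that each additional meson needs a quark pair created by a gluon. The kernels are then singular when several momentum fractions vanish together, and the pair could equally be supplied by soft interactions.

In this paper we derive the factorization formula for any number of directions. It contains the two proposals above, and it also covers multi-body $\Lambda_b$ decays. The method is a counting rule that can be applied to each direction separately. The idea of combining dimensional analysis with boost invariance is due to Beneke and Feldmann, who used it for the $B\to\pi$ form factor \cite{BF}. Wang applied it to baryonic form factors \cite{Wang}. We put it in an additive form, use it to classify all multi-hadron configurations, and show that it also bounds the kernels in every endpoint region.

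The formula is stated in Sect.~\ref{sec:state} and derived in Sect.~\ref{sec:arg}. Section~\ref{sec:LO} contains the calculation of the three-body kernels. Power corrections and limitations are discussed in Sects.~\ref{sec:power} and \ref{sec:lim}, and some consequences in Sect.~\ref{sec:pheno}. We conclude in Sect.~\ref{sec:concl}.

\section{Statement of the multi-body formula}
\label{sec:state}

\subsection{Final states}

Let $\lambda=\LQ/m_b$, and let $H_b$ be a $\bar B$ meson or a $\Lambda_b$ with velocity $v$. The final state consists of $n+1$ \emph{jets} $L_0,\dots,L_n$ and a possibly empty set $S$ of soft light hadrons. A jet is a single light hadron, or a fixed set of light hadrons with invariant mass of order $\LQ$. Up to small components its momentum is $p_i=E_in_i$, where
\begin{equation}
 n_i^2=0\,,\qquad v\cdot n_i=1\,,\qquad E_i\sim m_b\,,\qquad
 n_i\cdot n_j\sim1\quad(i\ne j)\,.
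\end{equation}
We set $\nb_i=2v-n_i$, so that $v$ has no transverse component with respect to any jet. The charm quark is treated as heavy, and no subset of jets may have its invariant mass near a $c\bar c$ threshold.

We call a jet \emph{mesonic} if it has baryon number zero and cannot be created by a $C$-even flavour-singlet operator of twist two. Examples are $\pi$, $K$, $\rho$, $K^*$, $\omega$, $\phi$, a $K\pi$ pair and an isovector $\pi\pi$ pair. The $\eta$ and $\eta'$ are excluded. A jet with baryon number one is called \emph{baryonic}.

\subsection{The factorization formula}

Let $O$ be an operator of the effective weak Hamiltonian, or a heavy-to-light current, which may carry off momentum. We shall show that
\begin{equation}\label{master}
 \langle S L_0\dots L_n|O|H_b\rangle
 =\sum_r\int[du]_r\left[F_a^{H_b\to SL_r}\,T^I_{ra}(u)
 +\int_0^1\!dz\;\Xi_a^{H_b\to SL_r}(z)\,K_{ra}(z,u)\right],
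\end{equation}
where $[du]_r=\prod_{i\ne r}du_i\,f_i\,\Phi_i(u_i)$ and spin and flavour labels such as $a$ are summed. We call $L_r$ the recoil jet and the other jets emitted. The precise statement is as follows.
\begin{itemize}
\item[i)] If all jets are mesonic, (\ref{master}) holds with $r=0,\dots,n$.
\item[ii)] If $L_0$ is baryonic and the other jets are mesonic, it holds with $r=0$ only, and without the second term.
\item[iii)] The kernels $T^I$ and $K$ are perturbative. The integrals converge at every order in $\alpha_s$. All omitted terms are suppressed by at least one power of $\lambda$, up to logarithms.
\end{itemize}

For single pseudoscalar or vector mesons and no soft hadrons, (\ref{master}) becomes
\begin{align}
 \langle L_0\dots L_n|O|\bar B\rangle
 &=\sum_r F_a^{B\to L_r}\int[du]_r\,T^I_{ra}(u)\nonumber\\
 &\quad+f_B\int d\xi\,\Phi_B(\xi)\int\prod_{i=0}^n du_i\,f_i\,\Phi_i(u_i)\;T^{II}(\xi,u)\,,
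 \label{meson}\\
 \langle L_0\dots L_n|O|\Lambda_b\rangle
 &=F_a^{\Lambda_b\to L_0}\int[du]_0\,T^I_{0a}(u)\,,
 \label{baryon}
\end{align}
where $L_0$ in (\ref{baryon}) is a baryon. The same kernels $T^I$ appear in both equations. For $n=1$, Eq.~(\ref{meson}) is the charmless formula of \cite{BBNS,lect}. For $n=2$ it is Eq.~(3.1) of \cite{KMV}. For $n=1$ and a semi-leptonic current it is equivalent to Eq.~(3.1) of \cite{BFD}.

\subsection{Non-perturbative parameters}

The $F_a$ are physical form factors, namely components of $\langle SL_r|\bar q\gamma^\mu(1\mp\gamma_5)b|H_b\rangle$. The $\Phi_i$ are twist-two distribution amplitudes, or their generalizations to several hadrons \cite{GDA}. For a meson of helicity zero we choose the phase of the state such that
\begin{equation}\label{LCDA}
 \langle L(p)|\bar q(t\nb)\,\slashed{\nb}(1-\gamma_5)\,q'(0)|0\rangle
 =f_L\,\nb\cdot p\int_0^1\!du\,e^{iut\,\nb\cdot p}\,\Phi_L(u)\,.
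\end{equation}
Wilson lines are implied, and we write $\bar u=1-u$.

Let $\chi$ and $\cA$ be the gauge-invariant quark and gluon fields of SCET for the direction $n_r$, and let $h_v$ be the static $b$-quark field. We need the operators
\begin{equation}\label{AB}
 O^A_a=\bar\chi\,\Gamma_a h_v\,,\qquad
 O^B_a(z)=\int\frac{dt}{2\pi}\,e^{-2iE_rzt}\,
 \bar\chi(t\nb_r)\,\cA_{\perp\mu}(0)\,\Gamma_a^\mu h_v(0)\,,
\end{equation}
where $z$ is the momentum fraction of the quark. Then $\Xi_a(z)=\langle SL_r|O_a^B(z)|H_b\rangle$. Both operators already occur in the heavy-to-light form factors, so additional emitted mesons require no new kind of hadronic input.

\section{Arguments for factorization at all orders}
\label{sec:arg}

\subsection{Preliminaries}

We work in the framework of the all-order analyses \cite{BPS,twobody,BF} and make the same assumptions. Amplitudes are expanded order by order in perturbation theory. The relevant modes are hard (virtuality $m_b^2$), hard-collinear ($m_b\LQ$), and collinear or soft ($\LQ^2$). Hadronic matrix elements scale as dimensional analysis and Lorentz covariance require. Logarithms are ignored in power counting.

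Two properties of a decay allow this framework to be used for any $n$. First, on-shell lines at a pinch singularity describe a classical process \cite{CN}. Lines that leave the decay vertex in different directions never meet again, so there is only one hard vertex. Second, all energetic lines are outgoing, in which case no separate Glauber mode is needed \cite{FS}.

Integrating out the hard modes therefore gives a sum of operators \cite{BGSW}
\begin{equation}\label{hard}
 h_v\;{\cal S}\;\cO_0\,\cO_1\cdots\cO_n
\end{equation}
with coefficients of order $\lambda^0$. Here $\cO_i$ consists of hard-collinear fields for the direction $n_i$. It contains at least one field, since it must supply the energy of the jet. The factor ${\cal S}$ is a local product of soft fields and derivatives, of mass dimension $d_{\cal S}\ge0$. Let $N_i$ and $N_{\cal S}$ be the net numbers of quarks created by $\cO_i$ and ${\cal S}$. Quark number is conserved, so
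\begin{equation}\label{number}
 N_{\cal S}+\sum_{i=0}^nN_i=1\,.
\end{equation}

It remains to find the power of $\lambda$ of each operator (\ref{hard}), to factorize the leading ones, and to show that the resulting integrals converge.

\subsection{Power counting for one jet}

Different hard-collinear sectors communicate only through soft fields. Each can thus be integrated out separately, in a background of soft and collinear fields. Dropping the index $i$, we have
\begin{equation}\label{match}
 \cO\;\to\;\sum J\otimes\cO_c\,\cO_s\,,
\end{equation}
where $\cO_c$ is collinear and $\cO_s$ is soft. The right-hand side is multiplied by a soft Wilson line along $n$ in the colour representation of $\cO$. The function $J$ depends only on the components $\nb\cdot p$ of collinear momenta and $n\cdot k$ of soft momenta. The other components are expanded out and appear as derivatives in $\cO_c$ and $\cO_s$.

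Let $d$ denote mass dimension and $w$ the weight under boosts along the jet axis, with $w=1$ for $\nb\cdot p$ and $w=-1$ for $n\cdot p$. The projections $q_+=\frac14\slashed n\slashed{\nb}\,q$ and $q_-=\frac14\slashed{\nb}\slashed n\,q$ have $w=\pm\frac12$, and $\chi$ is of the first type. We define the twist as $\tau=d-w$ for collinear and hard-collinear objects, and as $\tau=d+w$ for soft ones. The gauge-invariant building blocks are
\begin{center}
\begin{tabular}{|l|ccc|}
\hline\hline
 & $\tau=0$ & $\tau=1$ & $\tau=2$\\
\hline
(hard-)collinear & $\nb\cdot\partial$ & $\chi,\ \cA_\perp,\ \partial_\perp,\ m_q$ & $n\cdot\partial,\ n\cdot\cA$\\
soft & $n\cdot\partial$ & $q_-,\ \cA_{s\perp},\ \partial_\perp$ & $q_+,\ \nb\cdot\partial,\ \nb\cdot\cA_s$\\
\hline\hline
\end{tabular}
\end{center}
Every field has twist at least one, because $\nb\cdot A$ and $n\cdot A_s$ occur only in Wilson lines. We label quantities belonging to $\cO$, $\cO_c$ and $\cO_s$ by $h$, $c$ and $s$.

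The hard-collinear Lagrangian is boost invariant and contains no scale. Hence $J$ is homogeneous, up to logarithms, of some degree $\alpha$ in the $\nb\cdot p$ and some degree $\beta$ in the $n\cdot k$, with
\begin{equation}
 d_h=\alpha+\beta+d_c+d_s\,,\qquad w_h=\alpha-\beta+w_c+w_s\,.
\end{equation}
Subtracting gives $2\beta=\tau_h-\tau_c-d_s+w_s$.

We omit the normalization of the hadron states, which is common to all terms. In the rest frame of the jet, $\cO_c$ counts as $\lambda^{d_c}$. The boost to the $H_b$ rest frame turns this into $\lambda^{d_c-w_c}=\lambda^{\tau_c}$. The soft operator counts as $\lambda^{d_s}$, and $J$ as $\lambda^\beta$. A term in (\ref{match}) is therefore of order $\lambda^\sigma$, where
\begin{equation}\label{sigma}
 \sigma=\beta+\tau_c+d_s=\frac{\tau_h+\tau_c+\tau_s}{2}\,.
\end{equation}
If $\tau_s=0$, there is no soft field and hence no hard-collinear scale. Then $\cO$ is simply replaced by the same operator built from collinear fields, and $\tau_c=\tau_h$.

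A discrete symmetry restricts $\sigma$ further. The light-quark Lagrangian is invariant under
\begin{equation}
 x_\perp\to-x_\perp\,,\qquad A_\perp\to-A_\perp\,,\qquad
 q_\pm\to\pm q_\pm\,,\qquad m_q\to-m_q\,.
\end{equation}
Indeed, longitudinal derivatives connect $q_+$ to $q_+$ and $q_-$ to $q_-$, while $D_\perp$ and $m_q$ connect $q_+$ to $q_-$. This holds in any number of dimensions, so the matching relation (\ref{match}) respects the symmetry. From the table, a soft operator acquires the sign $(-1)^\tau$. A collinear or hard-collinear operator of quark number $N$ acquires $(-1)^{\tau-N}$. Since $\cO_c$ has quark number $3B$, where $B$ is the baryon number of the jet,
\begin{equation}\label{parity}
 2\sigma\equiv N+B\pmod 2\,,
\end{equation}
with $N$ the quark number of $\cO$.

\subsection{The leading operators}

We now list the lowest values of $\sigma$, denoting a term by $(\tau_h,\tau_c,\tau_s)$. The operator $\cO_c$ must be a colour singlet. Thus $\tau_c\ge2$ for a mesonic jet and $\tau_c\ge3$ for a baryonic one.

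\subsubsection*{Mesonic jet with even $N$}

For $\tau_s=0$ we have $\sigma=\tau_c\ge2$. For $\tau_s\ge1$ we also have $\sigma\ge2$, with equality only for $(1,2,1)$. In that term $\cO$ is a single gluon, and by quark-number conservation so is $\cO_s$. The two gluon fields carry no flavour and transform alike under charge conjugation. Hence $\cO_c$ is a $C$-even flavour singlet of twist two, and its matrix element vanishes by assumption.

The only term with $\sigma=2$ is therefore $(2,2,0)$, a colour-singlet quark--antiquark operator of twist two. By (\ref{parity}), all other terms have $\sigma\ge3$.

\subsubsection*{Mesonic jet with odd $N$}

A soft quark field is now required, and (\ref{parity}) gives $\sigma\ge\frac52$. Equality holds for $(1,2,2)$, $(1,3,1)$ and $(2,2,1)$, so that $\tau_h\le2$.

For $N=1$ the candidates are $\bar\chi$, $\bar\chi\cA_\perp$, $\partial_\perp\bar\chi$ and $m_q\bar\chi$. The expansions of the last two follow from that of $\bar\chi$ by applying $\partial_\perp$ or $m_q$. This raises both $\tau_h$ and $\tau_c+\tau_s$ by one, giving $\sigma\ge\frac72$. Only $\bar\chi$ and $\bar\chi\cA_\perp$ remain.

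\subsubsection*{Baryonic jet}

Quark-number conservation requires at least three quark fields in $\cO$ and $\cO_s$ together. Therefore $\tau_h+\tau_s\ge3$ and $\sigma\ge3$. For $N=1$, two of these fields must be soft. Then $\sigma=3$ is reached only by $(1,3,2)$, with $\cO=\bar\chi$.

\subsubsection*{Combining the jets}

The operator (\ref{hard}) is of order $\lambda^\Sigma$, with
\begin{equation}
 \Sigma=d_{\cal S}+\sum_{i=0}^n\sigma_i\,.
\end{equation}
Suppose that all jets are mesonic. Each jet with odd $N$, and each quark field in ${\cal S}$, contributes a half-odd number to $\Sigma$. By (\ref{number}) there is an odd number of such objects. Relative to $2(n+1)$, an odd jet costs at least $\frac12$ and a quark field in ${\cal S}$ costs $\frac32$. Hence
\begin{equation}\label{SigM}
 \Sigma=2n+\tfrac52+j\,,\qquad j=0,1,2,\dots
\end{equation}
The value $j=0$ requires ${\cal S}=1$, one jet with $N=1$ and $\sigma=\frac52$, and $n$ jets of type $(2,2,0)$.

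If $L_0$ is baryonic, it contributes a half-odd number when $N_0$ is even. By (\ref{number}) the number of half-odd contributions is now even, so
\begin{equation}\label{SigB}
 \Sigma=2n+3+j\,,\qquad j=0,1,2,\dots
\end{equation}
The value $j=0$ requires ${\cal S}=1$ and $n$ mesonic jets of type $(2,2,0)$. Then $N_0=1$ and $\cO_0=\bar\chi$.

In both cases the leading terms are
\begin{equation}\label{lead}
 O=\sum_r\Big[C^A_{ra}\,O^A_a+C^B_{ra}\otimes O^B_a\Big]\otimes
 \prod_{i\ne r}\big(\bar\chi_i\Gamma_i\chi_i\big)\,,
\end{equation}
with only $r=0$ and only $O^A$ in the baryonic case. Each factor in the product is a colour singlet, so its soft Wilson lines cancel. It has $\tau_s=0$, so it has no other coupling to soft fields. Its matrix element therefore separates from the rest and gives $f_i\Phi_i$. This is colour transparency \cite{Bj}, holding for each emitted jet separately.

The counting can be checked against known results. Restoring a factor $\lambda^{-1}$ for the energetic hadron state, $\sigma=\frac52$ and $\sigma=3$ give $F^{B\to\pi}\sim\lambda^{3/2}$ and $F^{\Lambda_b\to p}\sim\lambda^2$, as in \cite{BF,Wang}. For $B\to D\pi$ the right-hand side of (\ref{number}) is zero. The term $(2,2,0)$ then gives the heavy-light formula of \cite{lect}, and $(2,2,2)$ gives the colour-suppressed amplitude at relative order $\lambda$, as in \cite{MPS}.

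\subsection{Form factors and spectator scattering}

For each chirality of the light quark there are two independent operators $O^A_a$. At tree level they are spanned by the components of $\bar q\gamma^\mu(1\mp\gamma_5)b$. Choose a basis $j_a$ of these components. Equation~(\ref{lead}) with $n=0$ reads
\begin{equation}
 j_a=D^A_{ab}\,O^A_b+D^B_{ab}\otimes O^B_b\,.
\end{equation}
The matrix $D^A$ is invertible at tree level, and hence as a series in $\alpha_s$. Eliminating $O^A$ from (\ref{lead}) gives (\ref{master}), with
\begin{equation}\label{kern}
 T^I=C^A(D^A)^{-1}\,,\qquad K=C^B-T^ID^B\,.
\end{equation}
The matrix element of $O^A$ is never split into soft and collinear factors. Its endpoint divergences thus stay inside the physical form factor.

To obtain (\ref{meson}) we use a published result \cite{BF,FF}. For a single non-singlet pseudoscalar or vector meson, at leading power and to all orders,
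\begin{equation}\label{Xi}
 \Xi_a^{B\to L}(z)=f_Bf_L\int d\xi\,du\;J_a(z,\xi,u)\,\Phi_B(\xi)\,\Phi_L(u)\,,
\end{equation}
with a perturbative function $J_a$ and convergent integrals. Inserting this into (\ref{master}) gives $T^{II}=\sum_r\int dz\,K_{ra}J_a$.

\subsection{Endpoint regions}
\label{sec:end}

We still have to show that the integrals over $u_i$ and $z$ converge. By Weinberg's criterion \cite{Wein} it suffices to consider each subset of partons in turn, scaling their momentum fractions by a common factor $\delta\to0$. Let the subset contain $\nu_q$ quarks or antiquarks and $\nu_g\le1$ gluons. Each direction keeps at least one energetic parton.

\subsubsection*{Hadronic functions}

The region $u\lesssim\lambda$ of $\int du\,\Phi_i(u)$ is described by the operator in which the corresponding quark field is soft. Its power is at least $\frac32+\frac52=4$, compared with 2 for the whole integral. The region thus has weight $\lambda^2$, which is the familiar behaviour $\Phi_i=O(u\bar u)$.

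The operator $O^B$ has power $\frac52$. Making its quark soft leaves a gluon jet and gives at least $\frac32+3$. Making its gluon soft gives at least $1+\frac52$. The two regions have weights $\lambda^2$ and $\lambda$, so
\begin{equation}
 \Xi(z)=O(z)\quad(z\to0)\,,\qquad \Xi(z)=O(1)\quad(z\to1)\,.
\end{equation}
This agrees with the tree-level form $\Xi\propto\Phi_L(z)/\bar z$ of (\ref{Xi}). The measure and the hadronic functions together supply the factor $\delta^{2\nu_q+\nu_g}$.

\subsubsection*{Kernels}

The coefficients $C^A$ and $C^B$ are infrared-subtracted on-shell amplitudes. They have a colour-singlet pair in each emitted direction, and a quark, or a quark and a gluon, in the recoil direction. Each quark spinor is divided by the square root of its momentum fraction.

The exactly collinear kinematics causes no singularity. A gluon carrying the whole momentum of a pair is removed by the colour projection, and the pole of the recoil quark line belongs to the matrix element of $O^A$.

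We expand these amplitudes as above, with $\delta$ in place of $\lambda$. The energetic external partons now have no transverse momentum. The matrix element of $\cO_c$ is therefore of order 1 rather than $\delta^{\tau_c}$, and $\tau_c$ is the number of energetic partons in the jet. A jet contributes $\delta$ to the power
\begin{equation}\label{expo}
 \sigma-\tau_c=\tfrac12(\tau_h+\tau_s-\tau_c)\ge0\,.
\end{equation}
The inequality holds because $\tau_c\le2$: either $\tau_s=0$ and $\tau_h=\tau_c$, or $\tau_h+\tau_s\ge2$.

Each soft external parton is a state of mass dimension $-1$. The amplitude is thus at most of order $\delta^{-\nu_q-\nu_g}$. Including the spinor normalization, we find
\begin{equation}\label{bound}
 C^{A,B}=O\big(\delta^{-\frac32\nu_q-\nu_g}\big)\,,
\end{equation}
up to logarithms. The endpoint region contributes $O(\delta^{\nu_q/2})$ to the integral, which establishes convergence whenever $\nu_q\ge1$.

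The case $\nu_q=0$, $\nu_g=1$ needs a separate argument. A term of order $1/\delta$ in $C^B$ would require ${\cal S}=1$ and equality in (\ref{expo}) for every jet. The emitted jets are then of type $(2,2,0)$ and do not couple to soft fields. The recoil jet is of type $(1,1,0)$. The soft gluon can therefore come only from the Wilson lines along $v$ and $n_r$. Its momentum is along $n_r$ and $v_\perp=0$, so there is no vector with which to contract its transverse polarization. The $1/\delta$ term vanishes at every order, and the next term is integrable.

The same estimates hold for $D^B$, which is the case $n=0$. They therefore hold for the kernels (\ref{kern}).

\subsection{Remarks on final-state interactions}
\label{sec:fsi}

Inside the integration region the tree-level kernels are regular. A light propagator carries a sum $P$ of outgoing momenta from at least two directions, so $P^2>0$. For a $b$ propagator both $P$ and $p_b-P$ lie in the closed forward light cone, so $(p_b-P)^2<m_b^2$.

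In loops, a singularity requires on-shell lines from the decay vertex to meet again \cite{CN}, which means that they travel together. Apart from the collinear configurations already subtracted, this leaves heavy-quark pairs at threshold, $P^2=4m_c^2$. The invariant $P^2$ is monotonic in each momentum fraction on which it depends. The contour can therefore be deformed around the threshold, as for two-body penguin diagrams \cite{charm}. This fails only if $P^2$ is the invariant mass of a subset of jets, a case we have excluded. This completes the derivation.

\section{Three-body decays: Kernels at leading order}
\label{sec:LO}

We now compute $T^I$ for $n=2$ and two emitted mesons of helicity zero. We take $r=0$ and write $s_{ij}=2p_i\cdot p_j$, so that $s_{01}+s_{02}+s_{12}=m_b^2$.

\subsection{Operators and decay topologies}

Consider the operator
\begin{equation}\label{op}
 O=c_0\,\bar X\Gamma^\mu b\;\bar Y\Gamma_\mu Z
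  +c_8\,\bar X\Gamma^\mu T^Ab\;\bar Y\Gamma_\mu T^AZ\,,\qquad
 \Gamma^\mu=\gamma^\mu(1-\gamma_5)\,,
\end{equation}
where $X$, $Y$ and $Z$ are light quark fields. At order $\alpha_s$ one of its four legs emits a gluon of momentum $k$, which creates a pair $q\bar q$. The pair is a colour octet and cannot form a meson by itself. There are two topologies:
\begin{itemize}
\item[(a)] $X$ enters the recoil jet, $L_1=(Y\bar q)$ and $L_2=(q\bar Z)$;
\item[(b)] $q$ enters the recoil jet, $L_1=(X\bar q)$ and $L_2=(Y\bar Z)$.
\end{itemize}
The assignments with $X\leftrightarrow Y$ follow by a Fierz transformation. It gives the same expressions with $c_0'=(c_0+C_Fc_8)/N_c$ and $c_8'=2c_0-c_8/N_c$. In both topologies we denote by $x$ the momentum fraction of the antiquark in $L_1$, and by $y$ that of the quark in $L_2$.

\subsection{Evaluation of the diagrams}

We use two-component spinors with $\bar u_i\Gamma^\mu u_j=2\langle i|\gamma^\mu|j]$ and $\langle ij\rangle[ji]=s_{ij}$. The left-handed part of the $b$ spinor is $|b]$, and the weak vertex equals $8\langle XY\rangle[Zb]$. Let $\varepsilon^\mu=\langle q|\gamma^\mu|\bar q]$ and $\Delta_b=m_b^2-(p_b-k)^2$. Gluon emission supplies a factor $-g_s^2/k^2$ and one of the replacements
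\begin{equation}
 \langle X|\to\frac{\langle X|\slashed\varepsilon(\slashed p_X+\slashed k)}{(p_X+k)^2}\,,\quad
 |Z]\to-\frac{(\slashed p_Z+\slashed k)\slashed\varepsilon|Z]}{(p_Z+k)^2}\,,\quad
 |b]\to-\frac{(2p_b\cdot\varepsilon-\slashed k\slashed\varepsilon)|b]}{\Delta_b}\,,
\end{equation}
with $Y$ treated like $X$. Using $\slashed\varepsilon=2\big(|q\rangle[\bar q|+|\bar q]\langle q|\big)$, the vertex becomes 16 times
\begin{align}
 M_X&=\frac{\langle Xq\rangle\,[\bar q|\slashed p_X+\slashed p_q|Y\rangle\,[Zb]}{(p_X+k)^2}\,,
 \qquad M_Y=-M_X\big|_{X\leftrightarrow Y}\,,\nonumber\\
 M_Z&=\frac{\langle XY\rangle\,[\bar qZ]\,\langle q|\slashed p_Z+\slashed p_{\bar q}|b]}{(p_Z+k)^2}\,,
 \label{diag}\\
 M_b&=-\frac{\langle XY\rangle}{\Delta_b}
 \Big(\langle q|\slashed p_b|\bar q]\,[Zb]-[Z|\slashed p_{\bar q}|q\rangle\,[\bar qb]\Big)\,.\nonumber
\end{align}

The spinors $(X,Y,Z,q,\bar q)$ are those of the momenta $(p_0,p_1,p_2,p_2,p_1)$ in topology (a), and of $(p_1,p_2,p_2,p_0,p_1)$ in topology (b). Each diagram then takes the form $\langle0|\slashed e|b]$. With
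\begin{equation}
 \Delta(x,y)=xs_{01}+ys_{02}+xy\,s_{12}\,,
\end{equation}
the vectors $e$ are
\begin{center}
\renewcommand{\arraystretch}{2.1}
\begin{tabular}{|c|cc|}
\hline\hline
 & (a): $k^2=xy\,s_{12}$ & (b): $k^2=x\,s_{01}$\\
\hline
$e_X$ & $\dfrac{(s_{01}+ys_{12})\,p_2}{\Delta(x,y)}$ & $-p_2$\\
$e_Y$ & $-p_2$ & $\dfrac{(s_{01}+ys_{12})\,p_2}{\Delta(x,y)}$\\
$e_Z$ & $p_1$ & $-\dfrac{s_{12}\,(xp_1+\bar yp_2)}{\Delta(x,\bar y)}$\\
$e_b$ & $\dfrac{xs_{12}\,p_1-s_{01}\,p_2}{m_b^2-\Delta(\bar x,\bar y)}$ &
 $-\dfrac{s_{12}\,(xp_1+p_2)}{m_b^2-\bar xs_{12}}$\\[2mm]
\hline\hline
\end{tabular}
\end{center}

By (\ref{LCDA}) each meson projection gives $f_i\Phi_i/(4N_c)$. Reordering the quark fields gives a minus sign in both topologies. In (a) the colour factor is $c_0N_cC_F$ for $M_Y+M_Z$ and $c_8C_F/2$ for $M_X+M_b$. In (b) these two factors are interchanged. The other combinations are proportional to ${\rm tr}\,T^A=0$.

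\subsection{Results}

Collecting all factors, each flavour assignment contributes
\begin{equation}\label{LO}
 \frac{2\pi\alpha_sC_F}{N_c}\,f_1f_2\,
 \langle L_0|\bar q_0\Gamma_\mu b|H_b\rangle\;I^\mu_{a,b}\,,\qquad
 I^\mu_{a,b}=\int_0^1\!dx\,dy\,\Phi_1(\bar x)\,\Phi_2(y)\,t^\mu_{a,b}
\end{equation}
to the matrix element of (\ref{op}). Here $q_0$ is the quark entering the recoil jet, and
\begin{align}
 t_a&=\frac{1}{xy\,s_{12}}\bigg\{c_0\,(p_1-p_2)
 +\frac{c_8}{2N_c}\bigg[\frac{(s_{01}+ys_{12})\,p_2}{\Delta(x,y)}
 +\frac{xs_{12}\,p_1-s_{01}\,p_2}{m_b^2-\Delta(\bar x,\bar y)}\bigg]\bigg\}\,,\label{ta}\\
 t_b&=\frac{1}{x\,s_{01}}\bigg\{-c_0\bigg[p_2+\frac{s_{12}\,(xp_1+p_2)}{m_b^2-\bar xs_{12}}\bigg]\nonumber\\
 &\hspace{2cm}+\frac{c_8}{2N_c}\bigg[\frac{(s_{01}+ys_{12})\,p_2}{\Delta(x,y)}
 -\frac{s_{12}\,(xp_1+\bar yp_2)}{\Delta(x,\bar y)}\bigg]\bigg\}\,.\label{tb}
\end{align}

For penguin operators with a right-handed current $\bar YZ$, only topologies (a) and (b) themselves give two mesons of helicity zero. Reading the right-handed line backwards interchanges $Y$ and $Z$ in (\ref{diag}) and reverses the sign of $M_Y+M_Z$. In (a) the created pair is right-handed too, so $q$ and $\bar q$ are also interchanged. Let $\eta_i=-1$ for a pseudoscalar and $\eta_i=+1$ for a vector meson. The kernels change as follows:
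\begin{itemize}
\item[(a)] interchange $1\leftrightarrow2$ and $x\leftrightarrow y$ in the $c_8$ term, and multiply $t_a$ by $\eta_1\eta_2$;
\item[(b)] replace $c_8\to-c_8$ and $y\to\bar y$, and multiply $t_b$ by $\eta_2$.
\end{itemize}

The $c_0$ terms can be compared with the literature. In (\ref{ta}) the $c_0$ term is the leading-twist timelike pion form factor \cite{LB}, of magnitude $8\pi\alpha_sf_\pi^2/s_{12}$ for $\Phi=6u\bar u$. In (\ref{tb}), contracted with $p_0$, it reproduces Eq.~(3.13) of \cite{BFD} for the current $\bar u\slashed p_2\gamma_5b$, up to the phase convention for the states. The $c_8$ terms violate naive factorization and, in contrast to the two-body case, are of the same order in $\alpha_s$ as the $c_0$ terms.

Both kernels obey the bound (\ref{bound}). For $x\sim y\sim\delta$ the $c_8$ term of $t_a$ is of order $\delta^{-3}$, so the bound is attained for $\nu_q=2$.

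\section{Power-suppressed contributions}
\label{sec:power}

The terms with $j=1$ in (\ref{SigM}) are all the sources of first-order corrections to $B$ decays:
\begin{itemize}
\item[i)] An emitted jet with $\sigma=3$. This includes the chirally enhanced twist-three terms $(3,3,0)$, and soft exchanges such as $(2,2,2)$ and $(3,2,1)$.
\item[ii)] A recoil jet with $\sigma=\frac72$, a soft covariant derivative at the hard vertex, or a $1/m_b$ term of the heavy-quark Lagrangian.
\item[iii)] Weak annihilation. Here ${\cal S}$ is one quark field and all jets are of type $(2,2,0)$, so that $\Sigma=2(n+1)+\frac32$.
\item[iv)] Three jets with $\sigma=\frac52$, as when two emitted mesons share a soft $q\bar q$ pair.
\end{itemize}
The last mechanism has no two-body analogue. It corresponds to the corner $x,y\lesssim\lambda$ of (\ref{ta}), whose contribution to (\ref{LO}) is indeed of relative order $\lambda$.

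For the $\Lambda_b$, the operator $O^B$ and the transfer of a spectator quark to a meson cost at least one power of $\lambda$. A spectator field at the hard vertex, as in local $W$ exchange, costs $\frac32$, and by (\ref{SigB}) therefore at least $\lambda^2$.

\section{Limitations of the approach}
\label{sec:lim}

The exclusion of $C$-even flavour singlets cannot be dropped. For such a jet the term $(1,2,1)$ has $\sigma=2$, so a soft gluon couples to it at leading power. This is the effect found by Beneke and Neubert in $B\to K\eta'$ \cite{BN}. The same term is allowed for a collinear isoscalar $\pi^+\pi^-$ pair. At the $\pi^+\pi^-$ edge of a Dalitz plot our result therefore covers the isovector component only.

We have not treated energetic baryon--antibaryon pairs, or jets with masses between $\LQ$ and $m_b$. We have also not computed the three-body kernel $T^{II}$, which starts at order $\alpha_s^2$. For $B$ mesons, (\ref{LO}) is thus the form-factor term only.

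Finally, our statements concern the heavy-quark limit. At the centre of the physical three-body Dalitz plot $s_{ij}\approx9$\,GeV$^2$, and the analysis of \cite{KMV} indicates that resonance tails still dominate there. For baryons, formally suppressed contributions to the form factor can exceed the leading one \cite{Wang}. Power corrections may therefore be large at the physical $b$-quark mass.

\section{Phenomenology of wide-angle decays}
\label{sec:pheno}

In this section each jet is a single hadron and there are no soft hadrons.

\subsection{Rates and strong phases}

For four-quark operators $T^I$ starts at order $\alpha_s^{n-1}$. Each additional meson brings a factor $\alpha_sf_i/m_b^2$ to the amplitude and a factor $m_b^2$ to the phase space. The rate in a fixed wide-angle region is therefore of order $(\alpha_s\lambda)^{2n-2}$ relative to a two-body rate.

The form factors and distribution amplitudes of stable hadrons are real. By Sect.~\ref{sec:fsi} the tree-level kernels have no absorptive part. Unless the leading amplitude is suppressed, strong phases are thus of order $\alpha_s$ or $\lambda$ at any multiplicity. This extends the two-body conclusion of \cite{BBNS,lect}.

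\subsection{Selection rules for $\Lambda_b$ decays}

The light constituents of the $\Lambda_b$ have spin and isospin zero. By (\ref{baryon}) the final baryon therefore has the isospin and helicity of the quark that enters the form factor. Decays to an energetic $\Delta$ or $\Sigma$ and any number of mesons are suppressed in rate by at least $\lambda^2$ relative to those with a nucleon or a $\Lambda$.

The hard kernel conserves chirality along each light-quark line \cite{hel}. In the Standard Model the $b$ quark turns into a left-handed quark, and all other quarks are created in pairs of opposite helicity. To all orders in $\alpha_s$, the helicities of the final hadrons in (\ref{baryon}) then satisfy
\begin{equation}
 h_0+h_1+\dots+h_n=-\tfrac12\,.
\end{equation}
For example, the $\Lambda$ in wide-angle $\Lambda_b\to\Lambda K^+K^-$ decay has longitudinal polarization $-1+O(\lambda^2)$.

\subsection{An example: $\Lambda_b\to p\pi^-\pi^0$}

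At leading power $\langle p|\bar u\Gamma_\mu b|\Lambda_b\rangle=\xi_p(E_0)\,\bar u_p\Gamma_\mu u_{\Lambda_b}$, up to corrections of order $\alpha_s$ \cite{Wang,FY}. For the current--current operators we take $(X,Y,Z)=(u,d,u)$. The coefficients are $c=(C_1+C_2/N_c,\,2C_2)$ and, after the Fierz transformation, $c'=(C_2+C_1/N_c,\,2C_1)$.

Write the integrals in (\ref{LO}) as $I(L_1,L_2;c)$, and use $\pi^0=(u\bar u-d\bar d)/\sqrt2$. Summing the four flavour assignments gives the tree amplitude
\begin{align}
 {\cal M}&=G_FV_{ub}V_{ud}^*\,\frac{\pi\alpha_sC_F}{N_c}\,f_\pi^2\,\xi_p(E_0)\;
 \bar u_p\,\slashed W(1-\gamma_5)\,u_{\Lambda_b}\,,\nonumber\\
 W&=I_a(\pi^-,\pi^0;c)-I_a(\pi^0,\pi^-;c)+I_b(\pi^0,\pi^-;c)+I_b(\pi^-,\pi^0;c')\,.
\end{align}
The penguin operators are added in the same way. At fixed proton energy the form factor cancels from the normalized distribution, so the pion distribution amplitude is the only hadronic input.

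\section{Conclusion}
\label{sec:concl}

Within the standard effective-theory framework, we have shown that QCD factorization for charmless decays holds for any number of energetic hadrons, as long as no meson has a $C$-even flavour-singlet component and at most one hadron is a baryon. The counting rule (\ref{sigma}) identifies the leading operators, bounds the kernels at the endpoints, and shows that corrections start at order $\LQ/m_b$. The formulae proposed in \cite{KMV} for the central Dalitz region and in \cite{BFD} follow as special cases. For the $\Lambda_b$ a single form-factor term remains, which we have computed at lowest order for three-body decays. The natural next steps are the spectator kernel for $B$ mesons and the one-loop corrections to (\ref{ta}) and (\ref{tb}), which contain the first strong phases.

\begin{thebibliography}{99}

\bibitem{BBNS}
M. Beneke, G. Buchalla, M. Neubert and C.T. Sachrajda,
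{\em Phys.\ Rev.\ Lett.} {\bf 83}, 1914 (1999);
{\em Nucl.\ Phys.\ B} {\bf 591}, 313 (2000).

\bibitem{lect}
M. Neubert, {\it Lectures on the theory of non-leptonic B decays}, hep-ph/0012204.

\bibitem{BPS}
C.W. Bauer, D. Pirjol and I.W. Stewart, hep-ph/0107002.

\bibitem{twobody}
J. Chay and C. Kim, hep-ph/0301055;
C.W. Bauer, D. Pirjol, I.Z. Rothstein and I.W. Stewart, hep-ph/0401188.

\bibitem{NNLO}
G. Bell, {\em Nucl.\ Phys.\ B} {\bf 795}, 1 (2008); {\em ibid.} {\bf 822}, 172 (2009);
M. Beneke, T. Huber and X.-Q. Li, {\em ibid.} {\bf 832}, 109 (2010);
T. Huber, S. Kr\"ankl and X.-Q. Li, arXiv:1606.02888;
G. Bell, M. Beneke, T. Huber and X.-Q. Li, arXiv:2002.03262.

\bibitem{HVV}
T. Huber, J. Virto and K.K. Vos, arXiv:2007.08881.

\bibitem{GP}
B. Grinstein and D. Pirjol, hep-ph/0501237.

\bibitem{KMV}
S. Kr\"ankl, T. Mannel and J. Virto, arXiv:1505.04111, and the talks by M. Beneke and I. Stewart cited there.

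\bibitem{BFD}
P. B\"oer, T. Feldmann and D. van Dyk, arXiv:1608.07127.

\bibitem{BF}
M. Beneke and T. Feldmann, hep-ph/0311335.

\bibitem{Wang}
W. Wang, arXiv:1112.0237.

\bibitem{GDA}
M. Diehl, T. Gousset, B. Pire and O. Teryaev, hep-ph/9805380.

\bibitem{CN}
S. Coleman and R.E. Norton, {\em Nuovo Cim.} {\bf 38}, 438 (1965).

\bibitem{FS}
I. Feige and M.D. Schwartz, arXiv:1403.6472;
M.D. Schwartz, K. Yan and H.X. Zhu, arXiv:1703.08572.

\bibitem{BGSW}
For the structure of $N$-jet operators at subleading power, see
M. Beneke, M. Garny, R. Szafron and J. Wang, arXiv:1712.04416.

\bibitem{Bj}
J.D. Bjorken, {\em Nucl.\ Phys.\ (Proc.\ Suppl.) B} {\bf 11}, 325 (1989).

\bibitem{MPS}
S. Mantry, D. Pirjol and I.W. Stewart, hep-ph/0306254.

\bibitem{FF}
C.W. Bauer, D. Pirjol and I.W. Stewart, hep-ph/0211069;
B.O. Lange and M. Neubert, hep-ph/0311345;
M. Beneke and D. Yang, hep-ph/0508250.

\bibitem{Wein}
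S. Weinberg, {\em Phys.\ Rev.} {\bf 118}, 838 (1960).

\bibitem{charm}
M. Beneke, G. Buchalla, M. Neubert and C.T. Sachrajda, arXiv:0902.4446.

\bibitem{LB}
G.P. Lepage and S.J. Brodsky, {\em Phys.\ Rev.\ D} {\bf 22}, 2157 (1980);
A.V. Efremov and A.V. Radyushkin, {\em Phys.\ Lett.\ B} {\bf 94}, 245 (1980).

\bibitem{BN}
M. Beneke and M. Neubert, hep-ph/0210085.

\bibitem{hel}
S.J. Brodsky and G.P. Lepage, {\em Phys.\ Rev.\ D} {\bf 24}, 2848 (1981).

\bibitem{FY}
T. Feldmann and M.W.Y. Yip, arXiv:1111.1844;
T. Mannel and Y.-M. Wang, arXiv:1111.1849.

\end{thebibliography}
\end{document}
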